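\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0pt}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\mathrm{div}}

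\begin{document}

\title{Optimal Riemannian metrics for total variation and entropy, and how fast preconditioned Langevin dynamics can mix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langevin dynamics can be preconditioned by a matrix field, or Riemannian metric, without changing its equilibrium. Cui, Tong and Zahm normalized the mean trace of this field to be the variance of the target, and showed that the best spectral gap is then 1. A spectral gap does not control convergence from an arbitrary starting point. This paper treats the same optimization problem for the total variation distance and for the logarithmic Sobolev inequality. For every smooth positive density with finite variance in dimension $d\geq2$, we prove that the infimum of the total variation contraction coefficient at time $t$ is \emph{exactly} $e^{-t}$. A single smooth metric comes arbitrarily close to this value at all times. It mixes in a time independent of the dimension, the target and the starting point, and it contracts the relative entropy at least as fast. The statement is false for $d=1$. The optimal logarithmic Sobolev constant behaves differently. We give an exact dual formula for it, show that it is finite if and only if the target has an $L^2\log L$ moment, and show that it grows linearly with $d$ in the worst case. Over the measures carried by a given compact set, its unnormalized version is governed, up to universal constants, by a majorizing measure functional.
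\end{abstract}

\section{Introduction}

How quickly a Markov process forgets its initial state is one of the oldest questions in probability, and it now underlies the analysis of most sampling algorithms. Three constants are commonly used to answer it: the Poincaré constant for the variance, the logarithmic Sobolev constant for the entropy, and Dobrushin's coefficient for the total variation distance \cite{BGL,Dobrushin}. When the process can be designed, it is natural to ask how small each of them can be made.

Throughout, a \emph{target} is a probability measure $\d\mu=\rho\,\d x$ on $\R^d$ with $\rho\propto e^{-V}$, $V\in\mathcal{C}^\infty(\R^d)$, and with finite second moment. We write $m$ for its mean and $\sigma^2=\trace(\Cov_\mu)$ for its variance. For any smooth field $W$ of symmetric positive definite matrices, the Riemannian Langevin dynamics
\begin{equation}\label{eq:SDE}
 \d X_t=(\div(W)-W\nabla V)\,\d t+\sqrt{2W}\,\d B_t
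\end{equation}
is reversible with respect to $\mu$. Its generator and Dirichlet form are
$$
 \cL f=\rho^{-1}\div(\rho W\nabla f),\qquad \cE(f,g)=\int\nabla f^\top W\nabla g\,\d\mu .
$$
We denote its semigroup by $P_t$ and the law of $X_t$ by $\mu_t$. Multiplying $W$ by a constant only changes the unit of time. Cui, Tong and Zahm \cite{CTZ} fix this unit by prescribing the mean trace of $W$, which leads to the class
\begin{equation}\label{eq:class}
 \cW(\mu)=\Big\{W\text{ smooth and positive definite}:\ \int\trace(W)\,\d\mu=\sigma^2\Big\}.
\end{equation}
They minimize the Poincaré constant $C(\mu,W)$, the best constant in $\Var_\mu(f)\leq C\,\cE(f,f)$. It is always at least $1$. Using Fathi's construction \cite{Fathi}, they show that the value $1$ is attained when the moment map of $\mu$ is regular enough.

This settles the decay of the $\chi^2$ divergence, but leaves open how fast \eqref{eq:SDE} can mix. For the standard Gaussian measure, for instance, $W=I_d$ is optimal. The resulting Ornstein--Uhlenbeck process needs a time $\frac12\log d$ from a typical point, and an unbounded time from the worst one. Stronger modes of convergence have been obtained for particular targets and metrics.
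\begin{itemize}
 \item For \emph{log-concave} targets, the metric given by the moment map has positive Bakry--\'Emery curvature \cite{Klartag,Kolesnikov}.
 \item \emph{Lyapunov conditions} yield logarithmic Sobolev inequalities for scalar weights \cite{CGW} and for mirror Langevin diffusions \cite{CKP}. These conditions are sufficient ones, and the constants are not optimized over the metric.
 \item \emph{Tempered diffusions}, for which $W$ is a negative power of $\rho$, can be uniformly ergodic under assumptions on the tails \cite{FortRoberts,RobertsStramer}. Their rates depend on the target.
\end{itemize}
The other works we know of that compare metrics under a normalization, such as \cite{BZ,LPRSS}, are concerned with the spectral gap.

In this paper we optimize the two remaining constants. The Dobrushin coefficient is
$$
 D_W(t)=\sup_{x,y\in\R^d}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\mathrm{TV}}=\sup_{0\leq g\leq1}\osc(P_tg),
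$$
where $\osc=\sup-\inf$. The logarithmic Sobolev constant $\CLS(\mu,W)$ is the best constant in
\begin{equation}\label{eq:LSI}
 \Ent_\mu(f^2)\leq2\,\CLS(\mu,W)\,\cE(f,f)
\end{equation}
for bounded Lipschitz $f$, where $\Ent_\mu(h)=\int h\log h\,\d\mu-\int h\,\d\mu\,\log\int h\,\d\mu$. Inequality \eqref{eq:LSI} is equivalent to the decay $\KL(\mu_t\|\mu)\leq e^{-2t/\CLS(\mu,W)}\KL(\mu_0\|\mu)$ of the relative entropy for all $\mu_0$, see \cite[Theorem 5.2.1]{BGL}. The next proposition collects classical facts on $D_W$. Details are given in Appendix \ref{app:basic}.

\begin{proposition}\label{prop:basic}
 Let $\mu$ be a target and $W\in\cW(\mu)$. Then \eqref{eq:SDE} does not explode, and the following hold.
 \begin{enumerate}
  \item $D_W(t+s)\leq D_W(t)D_W(s)$. Moreover $\KL(\mu_t\|\mu)\leq D_W(t)\KL(\mu_0\|\mu)$, and likewise for every $f$-divergence.
  \item $D_W(t)\geq e^{-t/C(\mu,W)}\geq e^{-t}$.
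 \end{enumerate}
\end{proposition}

The value $e^{-t}$ has a simple meaning. Consider the ideal sampler which, at the times of a Poisson process of rate $1$, replaces its state by an exact independent draw from $\mu$. At equilibrium it has the same mean quadratic variation $2\sigma^2t$ as \eqref{eq:SDE}, and its Dobrushin coefficient is $e^{-t}$.

The paper makes three contributions. First, we prove in Section \ref{sec:TV} that a diffusion can do as well as this ideal sampler: for \emph{every} target in dimension $d\geq2$,
\begin{equation}\label{eq:main}
 \inf_{W\in\cW(\mu)}D_W(t)=e^{-t},\qquad t\geq0 .
\end{equation}
No assumption is made on the number of modes, on the barriers between them, or on the tails beyond finite variance. Second, in Section \ref{sec:dual} we identify $\inf_W\CLS(\mu,W)$ by convex duality. Third, we estimate this quantity in Section \ref{sec:LSI}. With $H(\mu)=\Ent_\mu(|x-m|^2)/\sigma^2$, we obtain
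\begin{equation}\label{eq:mainLSI}
 \max\Big\{1,\frac{H(\mu)}2\Big\}\leq\inf_{W\in\cW(\mu)}\CLS(\mu,W)\leq C\,\big(d+H(\mu)\big)
\end{equation}
for a universal constant $C$, and the term $d$ cannot be improved. The upper bound comes from a dimension-free estimate of generic chaining type, which is sharp in the worst case over any compact support.

Several ideas used below come from other areas. That diffusions can imitate jumps is known from the theory of composite media \cite{Mosco}. Camar-Eddine and Seppecher \cite{CS} proved that, on bounded domains in dimension at least three, Dirichlet forms are Mosco limits of diffusion forms. This is an $L^2$ statement without a normalization, and it gives no control uniformly in the starting point. On finite graphs, the duality for the spectral gap is due to Sun, Boyd, Xiao and Diaconis \cite{SBXD}, and fast chains built from flows towards a root appear in \cite{OZ}.

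\section{Existence of nearly optimal metrics in total variation}\label{sec:TV}

\begin{theorem}[Optimal mixing]\label{th:TV}
 Let $\mu$ be a target on $\R^d$ with $d\geq2$, and let $\varepsilon\in(0,1)$. There exists $W\in\cW(\mu)$ such that
 \begin{equation}\label{eq:TV}
  e^{-t}\leq D_W(t)\leq(1+\varepsilon)\,e^{-(1-\varepsilon)t}\qquad\text{for all }t\geq0 .
 \end{equation}
 In particular, \eqref{eq:main} holds.
\end{theorem}

By Proposition \ref{prop:basic}, this one metric controls all the usual divergences.

\begin{corollary}\label{cor:all}
 The metric of Theorem \ref{th:TV} satisfies $C(\mu,W)\leq1/(1-\varepsilon)$ and, for every initial law $\mu_0$ and every $t\geq0$,
 $$
  \|\mu_t-\mu\|_{\mathrm{TV}}\leq(1+\varepsilon)e^{-(1-\varepsilon)t},\qquad
  \KL(\mu_t\|\mu)\leq(1+\varepsilon)e^{-(1-\varepsilon)t}\KL(\mu_0\|\mu).
 $$
\end{corollary}

The idea is to view $\rho W$ as an electrical conductivity and to wire each point $x$ to a small ball around the mean, with conductance $\d\mu(x)$. A wire of length $\ell$ and conductance $c$ contributes $c\ell^2$ to $\int\trace(W)\d\mu$, so straight wires use exactly the budget $\sigma^2$. If the wires are insulated from each other, the particle visits the ball at rate $1$ and comes out with law $\mu$. The difficulty is to achieve this insulation with a smooth elliptic field, at all distances at once and without wasting budget. To do so we choose the electric potential first, and we let current flow only along curves on which it increases.

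By translating and dilating, we assume that $m=0$ and $\sigma=1$. We fix $\eta\in(0,1/10)$. In this section, $O(\cdot)$ hides absolute constants only, and $B_r$ is the closed ball of radius $r$ centred at the origin.

\subsection{A potential and a family of paths}

The potential must be close to $1$ with high probability. At the same time, most points $x$ must be joined to the origin by a nearly straight path along which it has slope about $1/|x|$. This is where we use $d\geq2$.

\begin{lemma}\label{lem:paths}
 There exist $r_0>0$, $c>0$, a continuous function $q\geq0$, a continuous function $u$ which is smooth on $\R^d\setminus\{0\}$, and a measurable family of piecewise smooth unit speed paths $\gamma_x:[0,\ell_x]\to\R^d$ from $0$ to $x\neq0$, with $\ell_x\leq3|x|$, such that the following hold.
 \begin{enumerate}
  \item $0\leq u\leq1+6\eta$ everywhere, $u\geq1$ on $\{q\geq1\}$, and $u(x)=\eta|x|/(1+|x|)$ on $B_{r_0}$.
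  \item The paths move radially outwards in $B_{r_0}$, and $\gamma_x'\cdot\nabla u(\gamma_x)\geq c\,(1+|\gamma_x|)^{-2}$.
  \item $\mu(q<2)\leq\eta^4$, and $\tilde\rho=(1+\eta^{-2}(2-q)_+)\rho$ satisfies
  $$
   \int Q\,\tilde\rho\,\d x\leq1+\eta,\qquad\text{where }\ Q(x)=\int_0^{\ell_x}\frac{\d s}{\gamma_x'(s)\cdot\nabla u(\gamma_x(s))}.
  $$
 \end{enumerate}
\end{lemma}

\begin{proof}
 The parameters are a radius $r_0\in(0,1/3)$, a number $M\geq1$, an even integer $N\geq2$ and a unit vector $e$. They are chosen at the end.

 \emph{The potential.} For $x\neq0$, let $r=|x|$, let $\varphi\in[0,\pi]$ be the angle between $x$ and $e$, and put
 $$
  \psi=\dist(N\varphi/2,\pi\mathbb{Z})\in[0,\pi/2],\qquad a=\sin\psi .
 $$
 The function $a^2=(1-\cos N\varphi)/2$ is a polynomial in $x\cdot e/r$, so it is smooth on $\R^d\setminus\{0\}$. Let $h$ be smooth and convex, with $h=0$ on $[0,r_0]$ and $h'=1$ on $[2r_0,\infty)$. Then $r-2r_0\leq h(r)\leq r$. Let $k$ be smooth, with $k(s)=s$ on $[0,1+\eta]$, $0\leq k'\leq1$ and $k\leq1+2\eta$. With
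 $$
  \beta(r)=\frac{\eta}{8M(1+r)^2},\qquad b=\sqrt{a^2+\beta^2}\leq2,
 $$
 we define
 $$
  u=k(Mhb)\,(1+\eta b)+\frac{\eta r}{1+r},\qquad q=Mh\sin\psi\cos\psi .
 $$
 The regularity of $u$ and $q$ and the first assertion are immediate.

 Since $|\partial_rb|\leq|\beta'|=\eta/(4M(1+r)^3)$, the terms of $\partial_ru$ which contain $\partial_rb$ have total size at most $2M(1+r)|\beta'|=\eta/(2(1+r)^2)$. Therefore
 \begin{equation}\label{eq:radial}
  \partial_ru\geq k'(Mhb)\,Mh'a+\frac{\eta}{2(1+r)^2}.
 \end{equation}
 Where $Mha\geq1$ we have $k(Mhb)\geq1$ and $a\geq1/(Mr)\geq\beta$, hence
 \begin{equation}\label{eq:angular}
  \partial_\psi u\geq\eta\,k(Mhb)\,\frac ab\cos\psi\geq\frac\eta2\cos\psi .
 \end{equation}

 \emph{The paths.} If $q(x)<2$, let $\gamma_x$ be the segment $[0,x]$. Then $Q(x)\leq(1+r)^3/\eta$ by \eqref{eq:radial}.

 If $q(x)\geq2$, then $r>r_0$ and $0<\psi<\pi/2$. Move from $x$ along its meridian on the sphere of radius $r$, in the direction of decreasing $\psi$, until reaching the point $x'$ at which $Mh(r)a=1$. No pole is crossed, because $\psi$ vanishes at both poles. Let $\gamma_x$ be the segment $[0,x']$ followed by the arc from $x'$ to $x$.

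 At the point of radius $t$ on the segment we have $Mhb\leq1+Mt\beta(t)\leq1+\eta$, so $k'=1$ there. By \eqref{eq:radial}, the slope is at least $1/h(r)\geq1/r$ for $t\geq2r_0$, and at least $\eta/8$ for $t\leq2r_0$. On the arc, the length element is $(2r/N)\,\d\psi'$ with $\psi'\leq\psi$, and by \eqref{eq:angular} the slope is at least $N\eta\cos\psi'/(4r)$. Since $\int_0^\psi\d\psi'/\cos\psi'\leq\log(2/\cos\psi)$, we obtain
 $$
  Q(x)\leq r^2+\frac{16r_0}\eta+\frac{8r^2}{\eta N^2}\log\frac2{\cos\psi}.
 $$
 Moreover $\cos\psi'\geq\cos\psi\geq2/(Mr)$ on the arc. Thus the second assertion holds with $c=\eta/(2M)$, and $\ell_x\leq r+\pi r/N\leq3r$.

 \emph{The parameters.} We have $\tilde\rho=\rho$ on $\{q\geq2\}$, $\tilde\rho\leq3\eta^{-2}\rho$ everywhere, and $\int r^2\d\mu=1$. Hence
 \begin{equation}\label{eq:cost}
  \int Q\tilde\rho\,\d x\leq1+\frac{16r_0}\eta+\frac8{\eta N^2}\int r^2\log\frac2{\cos\psi}\,\d\mu+\frac3{\eta^3}\int_{\{q<2\}}(1+r)^3\d\mu .
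 \end{equation}
 Draw $e$ uniformly on the unit sphere. For fixed $x\neq0$, the angle $\varphi$ has density proportional to $\sin^{d-2}\varphi$, which is bounded. So $\psi$ has a density bounded uniformly in $N$. With constants $C_d$ depending only on $d$, this gives
 $$
  \E\log\frac2{\cos\psi}\leq C_d,\qquad
  \P(q(x)<2)\leq\frac{C_d}{Mh(r)}\leq\frac{2C_d}{Mr_0(1+r)}\quad\text{for }r\geq3r_0 .
 $$
 The last three terms of \eqref{eq:cost} therefore have total expectation at most
 $$
  \frac{16r_0}\eta+\frac{8C_d}{\eta N^2}+\frac3{\eta^3}\Big(8\mu(B_{3r_0})+\frac{2C_d}{Mr_0}\int(1+r)^2\d\mu\Big).
 $$
 This is below $\eta$ if we choose first $r_0$ small, then $M$ and $N$ large. For some $e$, the three terms then sum to at most $\eta$. This proves the third assertion, including the bound on $\mu(q<2)$.
\end{proof}

\subsection{Construction of the metric}

We send a current $\tilde\rho(x)\d x$ along each path $\gamma_x$, and we smooth the result by de Rham's regularization \cite{deRham}. Fix a smooth probability density $\kappa$ with compact support in the open unit ball. Given a function $\omega\geq0$ with Lipschitz constant at most $1/2$, the maps
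\begin{equation}\label{eq:Phi}
 \Phi_z(x)=x+\omega(x)z,\qquad|z|\leq1,
\end{equation}
are homeomorphisms of $\R^d$, with Jacobian $1+z\cdot\nabla\omega$. We will use several times the following fact: there is a smooth positive function which, together with its gradient, is bounded by any prescribed positive continuous function.

\begin{lemma}\label{lem:flux}
 There is a smooth field $A_0$ of positive semidefinite matrices on $\R^d\setminus\{0\}$ such that, with $J=A_0\nabla u$,
 \begin{enumerate}
  \item $\div(J)=-\hat\rho$, where $(1-\eta)\tilde\rho\leq\hat\rho\leq(1+\eta)\tilde\rho$;
  \item $\int\trace(A_0)\,\d x\leq1+O(\eta)$ and $\int(|J|+J\cdot\nabla u)\,\d x<\infty$;
  \item $|y|^{d-1}A_0(y)$ is bounded on $B_{r_0/2}\setminus\{0\}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $\Pi$ be the image of the measure $\tilde\rho(x)\,\d x\,\mathbf{1}_{[0,\ell_x]}(s)\,\d s$ under $(x,s)\mapsto(\gamma_x(s),\gamma_x'(s))$. It is a finite measure on pairs $(p,v)$ of a point and a unit vector. Put $v_z=D\Phi_z(p)v=v+(\nabla\omega(p)\cdot v)z$.

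 Take $\omega(p)=\omega_0|p|\,w(|p|)$, where $w$ is smooth, $0<w\leq1$, and $w=1$ on $[0,r_0]$. We choose $w$ and $\omega_0$ so that $|\nabla\omega|\leq\eta$ and, for all $|z|\leq1$ and all pairs $(p,v)$ on the paths,
 \begin{equation}\label{eq:stable}
  v_z\cdot\nabla u(\Phi_z(p))\geq(1-\eta)\,v\cdot\nabla u(p),\qquad(1-\eta)\tilde\rho\leq(\Phi_z)_\#\tilde\rho\leq(1+\eta)\tilde\rho .
 \end{equation}
 This is possible for the following reasons. The density $\tilde\rho$ is continuous and positive on $\R^d$. On $B_{r_0/2}$ we have $v=p/|p|$ and $u$ is explicit, so a small $\omega_0$ suffices. Outside this ball $\nabla u$ is continuous, and the slopes are locally bounded below by Lemma \ref{lem:paths}. There it suffices that $\omega+|\nabla\omega|$ lie below a certain positive continuous function.

 Each $\Phi_z$ fixes the origin and is a diffeomorphism of $\R^d\setminus\{0\}$. Define
 $$
  A_0(y)=\int\frac{\kappa(z)}{\omega(p)^d}\;\frac{v_zv_z^\top}{v_z\cdot\nabla u(y)}\;\Pi(\d p,\d v),\qquad\text{where }z=\frac{y-p}{\omega(p)} .
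 $$
 Only points with $|y|/2\leq|p|\leq2|y|$ contribute, and the denominator is locally bounded below by \eqref{eq:stable}. So we may differentiate under the integral, and $A_0$ is smooth. For $|y|\leq r_0/2$, the contributing points have $\Pi$-measure at most $2|y|\int\tilde\rho\,\d x$, and $\omega(p)\geq\omega_0|y|/2$. This gives the third assertion.

 Changing variables from $y$ to $z$ and using \eqref{eq:stable}, we find
 $$
  \int\trace(A_0)\,\d y\leq\frac{(1+\eta)^2}{1-\eta}\int\frac{\Pi(\d p,\d v)}{v\cdot\nabla u(p)}=\frac{(1+\eta)^2}{1-\eta}\int Q\tilde\rho\,\d x\leq1+O(\eta).
 $$
 The denominator cancels in $J(y)=\int\kappa(z)\omega(p)^{-d}v_z\,\d\Pi$, so $J$ is integrable. For $f\in\mathcal{C}_c^\infty(\R^d\setminus\{0\})$,
 $$
  \int\nabla f\cdot J\,\d y=\iint\Big(\int_0^{\ell_x}\frac{\d}{\d s}f\big(\Phi_z(\gamma_x(s))\big)\,\d s\Big)\tilde\rho(x)\kappa(z)\,\d x\,\d z=\int f\hat\rho\,\d y,
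 $$
 where $\hat\rho=\int(\Phi_z)_\#\tilde\rho\;\kappa(z)\,\d z$. This proves the first assertion. The same computation applies to $f=u$, for which the integrands are nonnegative. It gives $\int J\cdot\nabla u\,\d y=\int u\hat\rho\,\d y<\infty$.
\end{proof}

It remains to remove the singularity at the origin and to make the field elliptic. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Let $\chi\geq0$ be a smooth radial function which is positive on $B_3$ and vanishes outside $B_4$, such that $r^{d-1}\chi$ is nonincreasing in $r$ for $r\geq1$. For $0<\delta<r_0/8$, put $\zeta_\delta(x)=\zeta(|x|/\delta)$ and define
\begin{equation}\label{eq:W}
 W=A/\rho,\qquad A=\zeta_\delta A_0+\big(\delta^{1-d}\chi(x/\delta)+\theta(x)\big)I_d .
\end{equation}
Here $\theta$ is a smooth function, depending on $\delta$, such that
$$
 0<\theta\leq1,\qquad\int\theta\,(1+|\nabla u|^2)\,\d x\leq\delta,\qquad|\div(\theta\nabla u)|\leq\eta\rho\quad\text{for }|x|\geq\delta .
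$$
The field $W$ is smooth and positive definite. Its isotropic part contributes at most $C_d\delta$ both to $\int\trace(W)\d\mu$ and to $\cE(u,u)$. For small $\delta$ we thus have
\begin{equation}\label{eq:budget}
 \int\trace(W)\,\d\mu\leq1+O(\eta),\qquad\cE(u,u)<\infty .
\end{equation}
For $r\geq\delta$, the choice of $\chi$ gives $\div(\chi(x/\delta)\nabla u)=r^{1-d}\partial_r\big(r^{d-1}\chi(x/\delta)\,\eta(1+r)^{-2}\big)\leq0$. Hence $\rho\,\cL u\leq-\hat\rho+\eta\rho$ there, and
\begin{equation}\label{eq:Lyap}
 \cL u\leq-(1-2\eta)\big(1+\eta^{-2}\mathbf{1}_{\{q<1\}}\big)\qquad\text{for }|x|\geq\delta .
\end{equation}

\subsection{Regeneration at the mean}

We now study the dynamics \eqref{eq:SDE} with the metric \eqref{eq:W}. Let $\tau$ be the hitting time of $B_\delta$. The first lemma says that, over short times, the ball is hit at rate almost $1$ or faster from every point.

\begin{lemma}\label{lem:hit}
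 For all $x\in\R^d$ and $t\in[\eta,1]$ we have $\P_x(\tau>t)\leq\frac1{1+t}+O(\eta)$.
\end{lemma}

\begin{proof}
 Itô's formula, \eqref{eq:Lyap} and Fatou's lemma give, for every $s\geq0$,
 \begin{equation}\label{eq:Dynkin}
  \E_xu(X_{s\wedge\tau})+(1-2\eta)\int_0^s\Big(\P_x(\tau>s')+\eta^{-2}\,\P_x\big(\tau>s',\,q(X_{s'})<1\big)\Big)\d s'\leq1+6\eta .
 \end{equation}
 Taking $s=t$, we see that some $s\in[t-\eta,t]$ satisfies $\P_x(\tau>s,\,q(X_s)<1)=O(\eta)$. For this $s$ we have $\E_xu(X_{s\wedge\tau})\geq\P_x(\tau>s)-O(\eta)$, because $u\geq1$ on $\{q\geq1\}$. Then \eqref{eq:Dynkin} yields $(1+(1-2\eta)s)\,\P_x(\tau>s)\leq1+O(\eta)$. We conclude with $\P_x(\tau>t)\leq\P_x(\tau>s)$.
\end{proof}

The second lemma says that, started in the ball, the process equilibrates almost at once.

\begin{lemma}\label{lem:hub}
 If $\delta$ is small enough, then $|P_sg(x)-\int g\,\d\mu|=O(\sqrt\eta)$ for all $x\in B_\delta$, all $s\geq\sqrt\eta$ and all measurable $g:\R^d\to[0,1]$.
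\end{lemma}

\begin{proof}
 The function $f=P_sg$ is smooth and takes values in $[0,1]$. By the spectral theorem, $\|\cL f\|_{L^2(\mu)}\leq1/s$ and $\cE(f,f)\leq1/s$.

 \emph{Step 1: $\osc_{B_\delta}f\to0$ as $\delta\to0$, uniformly in $g$ and $s\geq\sqrt\eta$.} For $\delta^{d+1}<\sqrt\eta$, the function $F(t,y)=P_{s+\delta^{d+1}t}\,g(\delta y)$ solves
 $$
  \partial_tF=\div(W_\delta\nabla F)-\delta\,\nabla V(\delta y)\cdot W_\delta\nabla F\quad\text{on }(-1,0]\times B_3,\qquad W_\delta(y)=\delta^{d-1}W(\delta y).
 $$
 By \eqref{eq:W} and the third assertion of Lemma \ref{lem:flux}, the eigenvalues of $W_\delta$ on $B_3$ lie between two positive constants which do not depend on $\delta$. We use the De Giorgi--Nash--Moser theorem \cite[Chapter III, Theorem 10.1]{LSU}. It states that a bounded solution of such an equation satisfies an interior Hölder estimate which depends only on $d$, the ellipticity bounds, the bound on the drift and the supremum of the solution. The functions $F(0,\cdot)$ are therefore equicontinuous on $B_2$. Furthermore,
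 $$
  \int_{B_2}|\nabla F(0,y)|^2\d y=\delta^{2-d}\int_{B_{2\delta}}|\nabla f|^2\d x\leq\frac{\delta\,\cE(f,f)}{\min_{B_2}\chi}\leq\frac{\delta}{\sqrt\eta\,\min_{B_2}\chi}.
 $$
 So every uniform limit of these functions along a sequence $\delta\to0$ is constant. The claim follows from the Arzelà--Ascoli theorem.

 \emph{Step 2: testing against $u$.} By \eqref{eq:budget} and Appendix \ref{app:basic}, both $u$ and the constants lie in the domain of $\cE$. By Lemma \ref{lem:paths}, $\|u-1\|_{L^2(\mu)}=O(\eta)$. Hence
 $$
  |\cE(f,u)|=\Big|\int(u-1)\cL f\,\d\mu\Big|=O(\eta/s)=O(\sqrt\eta).
 $$
 By the Cauchy--Schwarz inequality, the isotropic part of \eqref{eq:W} contributes at most $(C_d\delta/s)^{1/2}$ to $\cE(f,u)$. For small $\delta$ the remaining part is therefore $O(\sqrt\eta)$ as well. For $x\in B_\delta$, this part equals
 \begin{equation}\label{eq:IBP}
  \int\zeta_\delta\,\nabla f\cdot J\,\d y=\int\big(f-f(x)\big)\zeta_\delta\hat\rho\,\d y-\int\big(f-f(x)\big)\nabla\zeta_\delta\cdot J\,\d y .
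 \end{equation}
 There is no boundary term at infinity, because $f$ is bounded and $J$ is integrable.

 The vector $\nabla\zeta_\delta$ is a nonnegative multiple of $\nabla u$ and vanishes outside $B_\delta$. So $\nabla\zeta_\delta\cdot J=\nabla\zeta_\delta\cdot A_0\nabla u\geq0$. Its integral equals $\int\zeta_\delta\hat\rho\,\d y\leq2$, since $\int\div(\zeta_\delta J)\,\d y=0$. The last term of \eqref{eq:IBP} is thus at most $2\osc_{B_\delta}f$ in absolute value, which is negligible by Step 1.

 Finally, $\int(\tilde\rho-\rho)\,\d y\leq2\eta^2$, so $\int|\zeta_\delta\hat\rho-\rho|\,\d y=O(\eta)$ for small $\delta$. The first term on the right of \eqref{eq:IBP} is then $\int f\,\d\mu-f(x)+O(\eta)$. Since $\int f\,\d\mu=\int g\,\d\mu$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:TV}]
 Let $t_0=\varepsilon/2$, and let $\eta$ be so small that $t_0-\sqrt\eta\geq\eta$. The strong Markov property and Lemmas \ref{lem:hit} and \ref{lem:hub} give, for all $x$ and all $0\leq g\leq1$,
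 $$
  P_{t_0}g(x)\geq\E_x\big[P_{t_0-\tau}\,g(X_\tau)\,\mathbf{1}_{\{\tau\leq t_0-\sqrt\eta\}}\big]\geq\frac{t_0}{1+t_0}\int g\,\d\mu-O(\sqrt\eta).
 $$
 Applying this to $g$ at one point and to $1-g$ at another, and adding, we get
 $$
  D_W(t_0)\leq\frac1{1+t_0}+O(\sqrt\eta)\leq e^{-(1-\varepsilon/4)t_0}+O(\sqrt\eta).
 $$
 Let $\lambda=\int\trace(W)\d\mu\leq1+O(\eta)$. Then $\overline W=W/\lambda$ belongs to $\cW(\mu)$, and $D_{\overline W}(t_1)\leq D_W(t_0)$ for $t_1=\max\{\lambda,1\}\,t_0$. If $\eta$ is small enough in terms of $\varepsilon$, we obtain $D_{\overline W}(t_1)\leq e^{-(1-\varepsilon)t_1}$ and $t_1\leq2\varepsilon/3\leq\log(1+\varepsilon)$. By submultiplicativity,
 $$
  D_{\overline W}(t)\leq e^{-(1-\varepsilon)t_1\lfloor t/t_1\rfloor}\leq e^{t_1}e^{-(1-\varepsilon)t}\leq(1+\varepsilon)e^{-(1-\varepsilon)t}.
 $$
 The lower bound in \eqref{eq:TV} is Proposition \ref{prop:basic}.
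\end{proof}

On the line there is no room for separate wires, and the theorem fails.

\begin{example}
 Let $d=1$, and suppose that $D_W(t)<1$ for some $W\in\cW(\mu)$ and some $t$. Then $P_s(x,\cdot)\to\mu$ uniformly in $x$, so the expected hitting time of $0$ is bounded in $x$. From $x>0$ this expectation equals $\int_0^x\mu([y,\infty))/(W\rho)(y)\,\d y$. Since $\int W\rho\,\d y<\infty$, the Cauchy--Schwarz inequality gives
 $$
  \int_0^\infty\sqrt{\mu([y,\infty))}\,\d y<\infty .
 $$
 A symmetric target with $\mu([y,\infty))\sim(y\log y)^{-2}$ has finite variance but violates this condition. For such a target, $D_W(t)=1$ for all $t$ and all $W\in\cW(\mu)$.
\end{example}

\section{Convex analysis and logarithmic Sobolev constant}\label{sec:dual}

Corollary \ref{cor:all} gives entropy decay with a prefactor $1+\varepsilon$. Removing the prefactor amounts to proving \eqref{eq:LSI}, which turns out to be a different problem. For any probability measure $\mu$ on $\R^d$, define
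\begin{equation}\label{eq:Lambda}
 \Lambda(\mu)=\sup\Big\{\frac12\sum_{i=1}^n\Ent_\mu(F_i^2):\ n\geq1,\ F:\R^d\to\R^n\text{ bounded and $1$-Lipschitz}\Big\},
\end{equation}
where both spaces carry the Euclidean norm. This is an entropic counterpart of the maximum variance unfolding problem of \cite{SBXD}. As a supremum of continuous functionals, $\Lambda$ is lower semicontinuous for weak convergence. Lower bounds proved for a discrete measure therefore persist, up to an arbitrarily small error, after convolution with a narrow Gaussian.

\begin{theorem}[Dual formula]\label{th:dual}
 For every target $\mu$ in dimension $d\geq1$,
 $$
  \inf_{W\in\cW(\mu)}\CLS(\mu,W)=\frac{\Lambda(\mu)}{\sigma^2}.
 $$
\end{theorem}

\begin{proof}
 A $1$-Lipschitz map satisfies $\sum_i\nabla F_i\nabla F_i^\top\preceq I_d$ almost everywhere. Summing \eqref{eq:LSI} over its components gives $\Lambda(\mu)\leq\CLS(\mu,W)\,\sigma^2$.

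 Conversely, assume that $\Lambda=\Lambda(\mu)$ is finite. Let $\mathcal{X}$ be the space of continuous fields of symmetric matrices vanishing at infinity, and let $\mathcal{D}=\R+\mathcal{C}_c^\infty(\R^d)$. The functional $p(G)=\Lambda\sup_x\lambda_{\max}(G(x))$ is sublinear on $\mathcal{X}$. The pairs
 $$
  (G,\alpha)=\Big(\sum_{i=1}^n\nabla f_i\nabla f_i^\top,\ \frac12\sum_{i=1}^n\Ent_\mu(f_i^2)\Big),\qquad f_i\in\mathcal{D},
 $$
 form a convex cone $\mathcal{K}$, on which $\alpha\leq p(G)$ by \eqref{eq:Lambda}. Hence
 $$
  \tilde p(G')=\inf_{(G,\alpha)\in\mathcal{K}}\big(p(G'+G)-\alpha\big)
 $$
 is sublinear and satisfies $-p(-G')\leq\tilde p(G')\leq p(G')$. The Hahn--Banach theorem provides a linear form $L\leq\tilde p$. It satisfies $L(G)\geq\alpha$ on $\mathcal{K}$. Since $L\leq p$, it is nonnegative on fields $G\succeq0$ and at most $\Lambda$ on fields $G\preceq I_d$. By the Riesz theorem, $L(G)=\int\trace(GS)\,\d\nu$ for a measure $\nu$ of mass at most $\Lambda$ and a field $S\succeq0$ of unit trace. Thus
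 \begin{equation}\label{eq:measureLSI}
  \Ent_\mu(f^2)\leq2\int\nabla f^\top S\,\nabla f\,\d\nu,\qquad f\in\mathcal{D}.
 \end{equation}

 We now regularize $S\nu$. Let $\eta\in(0,1/2)$. In \eqref{eq:Phi}, choose a smooth $\omega:\R^d\to(0,1]$ with $|\nabla\omega|\leq\eta$ and $(\Phi_z)_\#\mu\geq(1-\eta)\mu$ for all $|z|\leq1$. As in the Holley--Stroock argument \cite{HS}, we use the formula
 $$
  \Ent_\mu(h)=\inf_{c>0}\int\big(h\log(h/c)-h+c\big)\d\mu,
 $$
 whose integrand is nonnegative. It gives $(1-\eta)\Ent_\mu(f^2)\leq\Ent_\mu((f\circ\Phi_z)^2)$. Apply \eqref{eq:measureLSI} to $f\circ\Phi_z\in\mathcal{D}$ and average against $\kappa(z)\d z$. The result is
 \begin{equation}\label{eq:smoothLSI}
  (1-\eta)\Ent_\mu(f^2)\leq2\int\nabla f^\top A\,\nabla f\,\d y,
 \end{equation}
 where, with $z=(y-x)/\omega(x)$,
 $$
  A(y)=\int\frac{\kappa(z)}{\omega(x)^d}\,\big(I_d+z\nabla\omega(x)^\top\big)S(x)\big(I_d+z\nabla\omega(x)^\top\big)^\top\d\nu(x).
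 $$
 The field $A$ is smooth, and $\int\trace(A)\,\d y\leq(1+\eta)^2\Lambda$. By cut-off, mollification and dominated convergence, \eqref{eq:smoothLSI} extends to bounded Lipschitz $f$. The multiple $W$ of $A/\rho+\eta I_d$ which lies in $\cW(\mu)$ then satisfies
 $$
  \CLS(\mu,W)\leq\frac{(1+\eta)^2\Lambda+\eta d}{(1-\eta)\,\sigma^2}.
 $$
 We let $\eta\to0$.
\end{proof}

\section{Characterization and properties of the optimal constant}\label{sec:LSI}

Let $B(x,r)$ denote the closed ball of centre $x$ and radius $r$. The variance, which is the budget needed for a Poincaré constant equal to $1$, can be written as
$$
 \sigma^2=\int\!\!\int_0^\infty r\,\big(1-\mu(B(x,r))\big)\,\d r\,\d\mu(x).
$$
We show that a sufficient budget for \eqref{eq:LSI} is obtained by replacing $1-\mu(B)$ with $\log(1/\mu(B))$. Put
$$
 I_\mu(x)=\int_0^\infty r\log\frac1{\mu(B(x,r))}\,\d r,\qquad\Gamma(\mu)=\int I_\mu\,\d\mu .
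$$

\begin{theorem}\label{th:chain}
 For every probability measure $\mu$ on $\R^d$ with finite variance,
 $$
  \max\Big\{\sigma^2,\ \frac12\Ent_\mu(|x-m|^2)\Big\}\leq\Lambda(\mu)\leq2\,\Gamma(\mu)\leq C\big(d\,\sigma^2+\Ent_\mu(|x-m|^2)\big),
 $$
 where $C$ is a universal constant.
\end{theorem}

The middle inequality reflects a logarithmic Sobolev inequality for jumps from $x$ to $y$ at rate $\d\mu(y)/\mu(B(x,|x-y|))$, a kernel familiar from small-world networks \cite{Kleinberg}. Inequalities of this kind are known on the sphere \cite{Beckner} and on Ahlfors regular spaces \cite{BS}. The proof below needs no regularity of $\mu$. Its rearrangement step is related to the elementary proof of the fractional Sobolev inequality in \cite[Section 6]{DPV}.

\begin{proof}
 Truncations of $F(x)=|x-m|$ give $\Lambda(\mu)\geq\frac12\Ent_\mu(|x-m|^2)$. For bounded $f$ we have $\Ent_\mu((c+f)^2)\to2\Var_\mu(f)$ as $c\to\infty$. Applied to truncated coordinates, this gives $\Lambda(\mu)\geq\sigma^2$.

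 For the middle inequality, we first show that a bounded nonincreasing function $f\geq0$ on $(0,1)$ satisfies, with respect to Lebesgue measure,
 \begin{equation}\label{eq:1D}
  \Ent(f^2)\leq2\int_0^1\!\!\int_0^1\big(f(t)-f(s)\big)_+^2\,\frac{\d s}s\,\d t .
 \end{equation}
 We may assume that $f\not\equiv0$. Let $M(s)=s^{-1}\int_0^sf^2$, so that $M\geq f^2$. Differentiating $s\mapsto\int_0^sf^2\log f^2-sM(s)\log M(s)$ gives
 $$
  \Ent(f^2)=\int_0^1\Big(f^2\log\frac{f^2}M-f^2+M\Big)\d s .
 $$
 For $a\in[0,1]$ we have $a^2\log a^2-a^2+1\leq2(1-a)^2$. Indeed, the right side minus the left side vanishes at $1$ and has derivative $-4(1-a+a\log a)\leq0$. The integrand is therefore at most $2(\sqrt{M(s)}-f(s))^2$. By Minkowski's inequality, this is at most $2s^{-1}\int_0^s(f(t)-f(s))^2\d t$, which proves \eqref{eq:1D}.

 Now let $F$ be as in \eqref{eq:Lambda}. Put $f_i=|F_i|$, and let $f_i^*$ be the nonincreasing function on $(0,1)$ with the same law as $f_i$ under $\mu$. By \eqref{eq:1D},
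 \begin{equation}\label{eq:rearr}
  \sum_i\Ent_\mu(F_i^2)\leq2\int\sum_i\int_0^1\big(f_i(x)-f_i^*(s)\big)_+^2\,\frac{\d s}s\,\d\mu(x).
 \end{equation}
 Fix $x$, and let $r_x(s)=\inf\{r\geq0:\mu(B(x,r))\geq s\}$. There is a coupling of $Y\sim\mu$ with a uniform variable $U$ on $(0,1)$ such that $|x-Y|=r_x(U)$. The nondecreasing rearrangement of $(f_i(x)-f_i(Y))_+^2$ is $s\mapsto(f_i(x)-f_i^*(s))_+^2$, while $1/s$ is decreasing. The expectation of a product is smallest when the factors are oppositely ordered. Hence
 \begin{align*}
  \sum_i\int_0^1\big(f_i(x)-f_i^*(s)\big)_+^2\frac{\d s}s
  &\leq\E\Big[\frac1U\sum_i\big(f_i(x)-f_i(Y)\big)_+^2\Big]\leq\E\Big[\frac{|x-Y|^2}U\Big]\\
  &=\int_0^1r_x(s)^2\,\frac{\d s}s=\int_0^\infty2r\int_{\mu(B(x,r))}^1\frac{\d s}s\,\d r=2I_\mu(x).
 \end{align*}
 Together with \eqref{eq:rearr}, this gives $\Lambda(\mu)\leq2\Gamma(\mu)$. The last inequality of the theorem is a covering estimate, proved in Appendix \ref{app:cover}.
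\end{proof}

Theorems \ref{th:dual} and \ref{th:chain} determine which targets admit a logarithmic Sobolev inequality after preconditioning.

\begin{corollary}\label{cor:LlogL}
 The bounds \eqref{eq:mainLSI} hold for every target. In particular, there exists $W\in\cW(\mu)$ with $\CLS(\mu,W)<\infty$ if and only if $\int|x|^2\log(1+|x|)\,\d\mu<\infty$.
\end{corollary}

The next example shows that the term $d$ in \eqref{eq:mainLSI} is needed, already for Gaussian mixtures.

\begin{example}\label{ex:code}
 By comparing volumes, the unit ball contains $n=2^d$ points $z_i$ at mutual distances at least $1/2$. Let $\nu$ be uniform on these points. Its variance lies in $[1/16,1]$. The functions $F_i(x)=(1/4-|x-z_i|)_+$ are positive on disjoint balls, so they form a $1$-Lipschitz map. This gives $\Lambda(\nu)\geq d\log(2)/32$. For small $s$, the mixture $\mu=n^{-1}\sum_i\mathcal{N}(z_i,s^2I_d)$ has $H(\mu)$ bounded by a universal constant, and
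 $$
  \CLS(\mu,W)\geq d/50\qquad\text{for all }W\in\cW(\mu).
 $$
\end{example}

The best rate of entropy decay can thus be discontinuous in the prefactor. In dimension $d\geq2$, any prefactor larger than $1$ allows any rate below $1$, by Corollary \ref{cor:all}. With prefactor exactly $1$, the supremum of the possible rates is $2\sigma^2/\Lambda(\mu)$. This is at most $100/d$ in Example \ref{ex:code}, and it is zero without an $L^2\log L$ moment.

The bound $\Lambda\leq2\Gamma$ cannot be reversed for each individual measure. For the standard Gaussian measure, $\Lambda=d$ while $\Gamma$ is of order $d^2$. It can be reversed in the worst case over any support. For a compact set $T\subset\R^d$, let $\mathcal{P}(T)$ be the set of probability measures on $T$, and let
$$
 \mathcal{M}(T)=\inf_{\pi\in\mathcal{P}(T)}\ \sup_{x\in T}\ \int_0^\infty r\log\frac1{\pi(B(x,r))}\,\d r .
$$
This is the majorizing measure form of the square of Talagrand's functional $\gamma_{2,2}(T)$, see \cite{Talagrand}.

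\begin{theorem}[Majorizing measures]\label{th:MM}
 There is a universal constant $c>0$ such that, for every $d\geq1$ and every nonempty compact set $T\subset\R^d$,
 $$
  c\,\mathcal{M}(T)\leq\sup_{\mu\in\mathcal{P}(T)}\Lambda(\mu)\leq8\,\mathcal{M}(T).
 $$
\end{theorem}

For the lower bound we use the ultrametric skeleton theorem of Mendel and Naor \cite[Theorem 1.1]{MN}, in the following form. There is a universal constant $K$ such that, for every probability measure $\pi$ on a finite set $T'\subset\R^d$, there exist a subset $S\subset T'$, an ultrametric $\Delta$ on $S$ and a measure $\nu\in\mathcal{P}(S)$ with
\begin{equation}\label{eq:skeleton}
 |x-y|\leq\Delta(x,y)\leq K|x-y|,\qquad\nu(B(x,r))\leq\sqrt{\pi(B(x,Kr))},
\end{equation}
for all $x,y\in S$ and $r\geq0$. Our reduction to ultrametric sets follows \cite{MN}, including the equalization argument, which is credited there to Bednorz and Ball.

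\begin{proof}
 \emph{Upper bound.} Let $\mu,\pi\in\mathcal{P}(T)$. If $|x-y|\leq r$, then $B(y,r)\subset B(x,2r)$. By Fubini's theorem,
 $$
  \int\frac{\pi(B(x,r))}{\mu(B(x,2r))}\,\d\mu(x)=\int\!\!\int_{B(y,r)}\frac{\d\mu(x)}{\mu(B(x,2r))}\,\d\pi(y)\leq1 .
 $$
 Jensen's inequality for the logarithm and an integration against $r\,\d r$ give $\Gamma(\mu)\leq4\int I_\pi\,\d\mu$. Hence $\Lambda(\mu)\leq8\mathcal{M}(T)$ by Theorem \ref{th:chain}.

 \emph{Reduction to an ultrametric set.} We may assume that $T$ has at least two points. Let $T_n\subset T$ be a finite $1/n$-net with at least two points. For $x\in T_n$, the map $\pi\mapsto I_\pi(x)\in[0,\infty]$ is continuous on the simplex $\mathcal{P}(T_n)$, and it is infinite exactly when $\pi(\{x\})=0$. So the sets $\{\pi:I_\pi(x)=\min_{T_n}I_\pi\}$ are closed, and each face of the simplex is covered by the sets attached to its vertices. By the Knaster--Kuratowski--Mazurkiewicz lemma, they have a common point $\pi_n$. In other words, $I_{\pi_n}$ is equal to a constant $a_n$ on $T_n$.

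 Pass to a subsequence along which $\pi_n$ converges weakly to some $\pi$. For $x\in T$, choose $x_n\in T_n$ with $x_n\to x$. Then $\limsup\pi_n(B(x_n,r))\leq\pi(B(x,2r))$ for all $r>0$, and Fatou's lemma gives $I_\pi(x)\leq4\liminf a_n$. Thus $\mathcal{M}(T)\leq4\liminf a_n$. Applying \eqref{eq:skeleton} to $\pi_n$, we obtain $(S,\Delta,\nu)$ with $\Gamma(\nu)\geq a_n/(2K^2)$. It now suffices to prove that $\Lambda(\nu)\geq\Gamma(\nu)/(48K^2)$.

 \emph{A multiscale Lipschitz map.} For $j\in\mathbb{Z}$, let $\mathcal{S}_j$ be the partition of $S$ into closed $\Delta$-balls of radius $2^j$, and put $s_j=2^j/(4K)$. Distinct cells of $\mathcal{S}_j$ are at Euclidean distance larger than $4s_j$. For $E\in\mathcal{S}_j$, define
 $$
  F_{j,E}(x)=\min\big\{s_j,\ (2s_j-\dist(x,E))_+\big\}.
 $$
 The gradient of $F_{j,E}$ vanishes almost everywhere outside $\{s_j<\dist(\cdot,E)<2s_j\}$. On this set, $E$ is the unique nearest cell of $\mathcal{S}_j$, and $\dist(\cdot,S)\in(s_j,s_{j+1})$. These sets are therefore disjoint for distinct pairs $(j,E)$, and any finite family of the functions $F_{j,E}$ forms a $1$-Lipschitz map.

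 On $S$ we have $F_{j,E}=s_j\mathbf{1}_E$, and $E\subset B(x,2^j)$ for $x\in E$. Since $\int_{2^j}^{2^{j+1}}r\,\d r=\frac32\,4^j$, we conclude that
 $$
  \Lambda(\nu)\geq\frac12\sum_js_j^2\sum_{E\in\mathcal{S}_j}\nu(E)\log\frac1{\nu(E)}
  \geq\frac1{32K^2}\sum_j4^j\int\log\frac1{\nu(B(x,2^j))}\,\d\nu(x)\geq\frac{\Gamma(\nu)}{48K^2}.
 $$
\end{proof}

\section{Conclusion}

Under the normalization of \cite{CTZ}, and in dimension at least two, preconditioned Langevin dynamics can match exact independent resampling in total variation, for every target and from every starting point. No admissible metric does better. The logarithmic Sobolev inequality is strictly more demanding: it requires an $L^2\log L$ moment, it can cost a factor $d$, and its worst case is described by majorizing measures. Several questions remain.
\begin{itemize}
 \item Our results concern continuous time. The metric \eqref{eq:W} is built from global knowledge of $\mu$ and varies on very small scales, so we make no claim about the cost of simulating it. Theorem \ref{th:TV} shows that the mean trace places no target-dependent limit on mixing. It would be useful to know how \eqref{eq:main} changes under a constraint that also bounds the derivatives of $W$.
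 \item The metrics of Theorem \ref{th:TV} are not constructed as inverse Hessians. We do not know the infimum of $D_W(t)$ over mirror Langevin diffusions.
 \item Theorem \ref{th:dual} is exact for each target, whereas the geometric description in Theorem \ref{th:MM} is a worst case over a support. We do not have an explicit functional which is equivalent to $\Lambda(\mu)$ for every $\mu$ with dimension-free constants.
\end{itemize}

\begin{appendix}

\section{Proof of Proposition \ref{prop:basic}}\label{app:basic}

Let $W$ be smooth and positive definite with $\int\trace(W)\d\mu<\infty$. Up to its explosion time, the solution of \eqref{eq:SDE} is the symmetric diffusion associated with the closure of $\cE$ on $\mathcal{C}_c^\infty(\R^d)$, see \cite{FOT}. By parabolic regularity, $P_tg$ is smooth for $t>0$ and bounded measurable $g$.

Let $\phi\in\mathcal{C}_c^\infty(\R^d)$ equal $1$ near the origin, and put $\phi_n(x)=\phi(x/n)$. Then $\phi_n\to1$ in $L^2(\mu)$, and $\cE(\phi_n,\phi_n)\leq Cn^{-2}\int\trace(W)\d\mu\to0$. So the constant $1$ belongs to the domain of $\cE$ and has zero energy. Hence $P_t1=1$ almost everywhere, and everywhere by continuity. This rules out explosion. Multiplying by $\phi_n$ and mollifying shows also that every bounded locally Lipschitz function of finite energy belongs to the domain. By truncation, so do the coordinate functions.

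The first assertion holds for all Markov kernels, see \cite{DLM,Dobrushin}. For the second, let $f$ be bounded with $\int f\d\mu=0$ and $\int f^2\d\mu=1$. Jensen's inequality for the spectral measure of $f$ gives
$$
 \Big(\int fP_tf\,\d\mu\Big)^n\leq\int fP_{nt}f\,\d\mu\leq\osc(P_{nt}f)\leq D_W(t)^n\osc(f).
$$
Take $n$-th roots, let $n\to\infty$, and take the supremum over $f$. This yields $e^{-t/C(\mu,W)}\leq D_W(t)$. Finally, summing the Poincaré inequality over the coordinate functions gives $C(\mu,W)\geq1$ for $W\in\cW(\mu)$, as observed in \cite{CTZ}.

\section{End of the proof of Theorem \ref{th:chain}}\label{app:cover}

There is nothing to prove if $\sigma=0$. By translation and homogeneity we assume that $m=0$ and $\sigma=1$, so that $\Ent_\mu(|x|^2)=\int|x|^2\log|x|^2\d\mu$. Put $R=R(x)=|x|+2$.

For $r\geq R$, Chebyshev's inequality gives $\mu(B(x,r))\geq3/4$. Then $\log(1/\mu(B(x,r)))\leq2(1-\mu(B(x,r)))$, so these radii contribute at most $2$ to $\Gamma(\mu)$.

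For $r<R$, write $r=tR$ with $t\in(0,1)$. For each $n\geq1$, the shell $\{2^n\leq R<2^{n+1}\}$ can be covered by at most $(9/t)^d$ balls of radius $t2^{n-1}$. If a point $x$ of the shell lies in one of these balls, then that ball is contained in $B(x,tR)$. The integral of $1/\mu(B(x,tR))$ over the shell is thus at most $(9/t)^d$. Consequently, the function
$$
 Z_t(x)=\frac{(t/9)^d}{R^2\,\mu(B(x,tR))}
$$
satisfies $\int Z_t\,\d\mu\leq\sum_{n\geq1}4^{-n}\leq1$. From $\log(Z_t/R^2)\leq Z_t/R^2$ we get
$$
 R^2\log\frac1{\mu(B(x,tR))}\leq d\,R^2\log\frac9t+2R^2\log R^2+Z_t .
$$
We integrate this against $t\,\d t\,\d\mu(x)$, and we use $\int R^2\d\mu\leq9$ and $\int R^2\log R^2\,\d\mu\leq C(1+\Ent_\mu(|x|^2))$. The result is $\Gamma(\mu)\leq C(d+\Ent_\mu(|x|^2))$.

\end{appendix}

\end{document}
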